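# A sharp Arakelov inequality for families of pairs over bases of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the degrees of subsheaves of log pluricanonical direct images against every movable curve class. If the log canonical divisor of the base is pseudo-effective, the constant is $n/2$, where $n$ is the fibre dimension. This constant is optimal in every base dimension $d$, and it replaces one that grows exponentially with the rank. For the log canonical polarization we improve $n/d$ to $n/(d+1)$, and show that equality forces the base to be a ball quotient. We also deduce an explicit canonical class inequality.

## 1. Results

We work over $\mathbb C$, in the following setting.

- $S$ is a smooth projective variety of dimension $d\ge1$, and $D=\sum D_i$ is a reduced divisor on $S$. Put $H=K_S+D$.
- $(X,\Delta)$ is a projective semi-log canonical pair of pure dimension $n+d$, and $f:X\to S$ is surjective on every component of $X$.
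- Over $S\setminus D$, outside a closed subset of codimension at least two, $f:(X,\Delta)\to S$ is a simple normal crossing (snc) family in the sense of [Sh1].

Define
$$\mathcal E_k=f_*\mathcal O_X(kK_{X/S}+\lfloor k\Delta\rfloor),\qquad B=\sum(1-c_i)D_i .$$
Here $c_i$ is the log canonical threshold of $f^*D_i$ over the generic point of $D_i$, computed on the normalization of $(X,\Delta)$. Thus $0\le B\le D$. On a model that is semistable in codimension one, as used in the proof in [Sh1], $B$ is the ramification divisor $R_f$ of that paper. In the strictly semistable case $B=0$.

Throughout, $k,r\ge 1$, and $W\subset(\mathcal E_k^{\otimes r})^{\vee\vee}$ is a coherent subsheaf of rank $l\ge1$.

### Previous results

For semistable families over a curve, Viehweg–Zuo and Möller–Viehweg–Zuo [VZ06, MVZ] proved $\deg W\le\frac{kln}2\deg H$ for $W\subset\mathcal E_k$. Hu–Lü–Zuo [HLZ] recently proved that this is strict when $l\ge2$, $\deg H>0$ and the fibres are connected.

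For $d\geq2$, Lu–Tan–Zuo [LTZ, Proposition 2.1] treated minimal fibres of maximal variation, with $H$ semiample and ample on $S\setminus D$. Their proof gives the constant $n/d$. They state the constant $n/(d+1)$ for generalized Hilbert modular varieties [LTZ, Addendum 2.4]. Kovács–Taji [KT] obtained inequalities for canonically polarized fibres and pseudo-effective $H$. Related inequalities for variations of Hodge structure are in [Br, CGT].

The best general bounds I know are Shentu's [Sh1, Theorem 1.1], which build on [Sh2]. For $H$ pseudo-effective, $\alpha$ movable and $m\ge1$, that theorem states
$$c_1(W)\cdot\alpha\le \frac{klrn}{2}\,d^{\,mklrn-1}\,H\cdot\alpha+\frac2mD\cdot\alpha+r\lceil kR_f\rceil\cdot\alpha. \tag{S1}$$
For $D$ snc and $H$ ample, it states
$$c_1(W)\cdot H^{d-1}\le\frac{klrn}{d}H^d+r\lceil kR_f\rceil\cdot H^{d-1}. \tag{S2}$$
Two corrections are needed when comparing with these statements. The ramification terms must be multiplied by $l$, and (S1) needs a condition on the singularities of $D$. See Examples 8.3 and 8.4.

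### New results

Let $\Omega=\Omega^1_S(\log D)$, extended reflexively from the locus where $D$ is snc, and let $T=\Omega^\vee$. For a movable curve class $\alpha$, put
$$\beta_\alpha=\beta_\alpha(S,D)=\sup_{\mathcal F\subset\Omega}\frac{c_1(\mathcal F)\cdot\alpha}{\operatorname{rk}\mathcal F+1}.$$
The zero subsheaf is allowed, so $\beta_\alpha\ge0$.

**Theorem A.** *For every movable class $\alpha$, with no hypothesis on $H$,*
$$c_1(W)\cdot\alpha\le klr\,(n\beta_\alpha+B\cdot\alpha). \tag{1}$$

*(a) If $(S,D)$ is log canonical and $H$ is pseudo-effective, then for every movable $\alpha$*
$$c_1(W)\cdot\alpha\le klr\Big(\frac n2\,H+B\Big)\cdot\alpha. \tag{2}$$
*Equivalently, $klr(\frac n2H+B)-c_1(W)$ is pseudo-effective. The constant $n/2$ is optimal for all $n,d,k,r\ge1$.*

*(b) Let $D$ be snc and $H$ big. Let $\alpha_0=\langle H^{d-1}\rangle$ be the positive intersection product, which equals $H^{d-1}$ if $H$ is nef. Then*
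$$c_1(W)\cdot\alpha_0\le klr\Big(\frac n{d+1}\operatorname{vol}(H)+B\cdot\alpha_0\Big). \tag{3}$$

Inequality (2) removes from (S1) the exponential factor, the term $\frac2mD$ and the rounding. Inequality (3) improves the constant in (S2) and weakens "ample" to "big".

**Theorem B.** *Let $D$ be snc, $H$ ample and $n\ge1$, and suppose that equality holds in (3). Then $S\setminus D$ is a quotient of the unit ball. If the general fibre of $f$ is irreducible, then also $l=1$.*

The last assertion extends the strictness theorem of [HLZ] to pairs and to bases of any dimension. I do not know whether $1/(d+1)$ is optimal for $d\ge2$. It is optimal up to a factor less than $2$, and it cannot in general be replaced by $1/(2d)$ (Examples 8.1 and 8.2).

**Theorem C.** *Let $X$ be normal, $D$ snc and $H$ big, and put $v=\operatorname{vol}(H)$. For any divisor $\Lambda$ on $S$, as $k\to\infty$,*
$$h^0\big(X,k(K_{X/S}+f^*\Lambda)+\lfloor k\Delta\rfloor\big)\le \operatorname{rk}\mathcal E_k\cdot\frac{k^d}{d!}\left[v\Big(\frac n{d+1}+\frac{(B+\Lambda)\cdot\alpha_0}{v}\Big)_+^d+o(1)\right],$$
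*where $x_+=\max(x,0)$. In particular, if $(F,\Delta_F)$ is a general fibre, then*
$$\operatorname{vol}(K_X+\Delta)\le\binom{n+d}{d}\Big(1+\frac n{d+1}\Big)^d\operatorname{vol}(K_F+\Delta_F)\operatorname{vol}(K_S+D). \tag{4}$$

The factor $(1+\frac n{d+1})^d$ is at most $e^n$ for every $d$. The earlier bound over higher-dimensional bases [LTZ, Theorem 1.2] assumes minimal fibres, and its constant depends on which multiple of $H$ defines a birational map. The bound in [Sh1, Theorem 1.2] assumes $d=1$ and a good minimal model.

**Method.** We use Viehweg's fibre products, the cyclic covers of Viehweg–Zuo [VZ02], and the negativity of kernels of Higgs fields [Zu]. The new point is to exploit the fact that the Higgs sheaf generated by a line bundle is a twist of a quotient *algebra* of $\operatorname{Sym}T$. A monomial basis of this algebra controls its degree, whatever the ranks of the iterated Kodaira–Spencer maps are.

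## 2. Conventions and quoted results

An open subset of $S$ is *big* if its complement has codimension at least two. First Chern classes and slopes can be computed on any big open set. "Shrinking" always means passing to a smaller big open set. In this way we assume that the torsion-free sheaves in use are locally free. The closed cone of movable classes is dual to the pseudo-effective cone [BDPP].

We use the following results.

**(T1)** [GKP] For a movable class $\alpha$, Harder–Narasimhan filtrations exist, and reflexive tensor products of semistable sheaves are semistable. In particular, $\beta_\alpha$ is finite.

**(T2)** [CP] If $D$ is snc and $H$ is pseudo-effective, every torsion-free quotient of $\Omega$ has pseudo-effective determinant.

**(T3)** [GT, Theorem C] If $(V,\Theta)$ is a projective log canonical pair with $K_V+\Theta$ nef and big, its orbifold cotangent sheaf is semistable with respect to $K_V+\Theta$.

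**(T4)** (Griffiths' curvature formula; see [Sc, §7].) Let $(\mathcal H,\theta)$ be the system of Hodge bundles of a polarized complex variation of Hodge structure. Give it the Hodge metric, with Chern connection $\nabla^c$. If $e$ is a holomorphic section with $\theta e=0$, then where $e\ne0$,
$$\partial_\xi\partial_{\bar\xi}\log\|e\|^2=\frac{\|(\nabla^c_\xi e)^\perp\|^2+\|\theta_\xi^*e\|^2}{\|e\|^2}. \tag{5}$$
Here $\perp$ denotes the component orthogonal to $e$. Thus $\log\|e\|$ is plurisubharmonic (psh).

**(T5)** [St, Sc] Let $h$ be a projective morphism from a manifold to a disc with coordinate $t$. Suppose that $h$ is smooth for $t\ne0$ and that its special fibre has snc support. Then the higher direct images of the sheaves of relative logarithmic forms are the Hodge graded pieces of the Deligne extension with residue eigenvalues in $[0,1)$. Their sections have Hodge norm $O(|\log|t||^c)$ for some $c$.

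We also need an elementary extension principle.

**(E)** Let $\varphi$ be psh on a polydisc with coordinates $(t,t')$, off $\{t=0\}$. Suppose that $\varphi\le O(\log|\log|t||)$ on each disc $t'=\text{const}$. Then $\varphi$ extends as a psh function.

Indeed, apply the maximum principle to $\varphi+\varepsilon\log|t|$ on each disc and let $\varepsilon\to0$. This bounds $\varphi$ by its maximum on a fixed circle $|t|=\text{const}$. So $\varphi$ is locally bounded above, and it extends. Psh functions also extend across analytic sets of codimension at least two.

## 3. The degree of a quotient algebra

**Lemma 3.1.** *Let $\mathcal A=\bigoplus_{p=0}^N\mathcal A_p$ be a torsion-free graded quotient algebra of $\operatorname{Sym}T$ on a big open set, with $\mathcal A_0=\mathcal O$. Then*
$$c_1(\mathcal A)\cdot\alpha\ge-N\beta_\alpha\operatorname{rk}\mathcal A.$$
*If $\Omega$ is semistable of positive slope and equality holds, then $\mathcal A=\bigoplus_{p=0}^N\operatorname{Sym}^pT$.*

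*Proof.* Write $\beta=\beta_\alpha$. Let $\mu_1\ge\dots\ge\mu_d$ be the Harder–Narasimhan slopes of $\Omega$, repeated according to rank. Apply the definition of $\beta$ to the Harder–Narasimhan subsheaf formed by the slopes greater than $\beta$. This gives
$$\sum_i(\mu_i-\beta)_+\le\beta. \tag{6}$$

Choose a basis $x_1,\dots,x_d$ of the generic fibre of $T$, and give $x_i$ the weight $-\mu_i$. We choose it so that each Harder–Narasimhan subsheaf of $T$ is spanned by the basis vectors of weight at least some number.

In each degree, list the monomials $x^a$ by decreasing weight, breaking ties lexicographically. Let $\Gamma\subset\mathbb N^d$ be the set of $a$ such that the image of $x^a$ in the generic fibre of $\mathcal A$ is not in the span of the images of the earlier monomials. These monomials form a basis, so $\#\Gamma=\operatorname{rk}\mathcal A$ and $|a|\le N$ on $\Gamma$.

The ordering is compatible with multiplication, and the kernel of $\operatorname{Sym}T\to\mathcal A$ is an ideal. Hence a multiple of a monomial outside $\Gamma$ is again outside $\Gamma$. In other words, $\Gamma$ is closed under decreasing coordinates.

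Filter $\operatorname{Sym}^pT$ by the saturated subsheaves spanned by the monomials of weight at least $w$. On a big open set, the graded piece of weight $w$ is a direct sum of tensor products of symmetric powers of the Harder–Narasimhan quotients of $T$. By (T1) it is semistable of slope $w$.

The corresponding piece of the image filtration on $\mathcal A_p$ is a quotient of this sheaf, so its degree is at least $w$ times its rank. Its rank is the number of $a\in\Gamma$ of degree $p$ and weight $w$. If $\bar a$ denotes the barycentre of $\Gamma$, we obtain
$$c_1(\mathcal A)\cdot\alpha\ge-\#\Gamma\sum_i\mu_i\bar a_i. \tag{7}$$

Fix $i$, and partition $\Gamma$ into segments parallel to the $i$-th axis. Each has the form $\{a'+te_i:0\le t\le m\}$ with $a'_i=0$ and $|a'|+m\le N$. On this segment, $a_i+|a|=|a'|+2t$ has average $|a'|+m\le N$. Therefore
$$\bar a_i+|\bar a|\le N\qquad(1\le i\le d). \tag{8}$$
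(Similar averaging appears in Zhai's work on numerical semigroups [Zh].) By (6) and (8),
$$\sum_i\mu_i\bar a_i=\beta|\bar a|+\sum_i(\mu_i-\beta)\bar a_i\le\beta|\bar a|+(N-|\bar a|)\sum_i(\mu_i-\beta)_+\le N\beta .$$
Together with (7), this proves the inequality.

If all $\mu_i$ equal $\mu>0$, then $\beta=d\mu/(d+1)<\mu$. Equality then forces equality in (8) for every $i$, so every segment ends on $|a|=N$. Hence $\Gamma=\{a:|a|\le N\}$, which gives the last assertion. ∎

## 4. The inequality for a line bundle

A *log family* over $(S,D)$ is a projective morphism $g:Y\to S^\circ$ to a big open set, together with a reduced snc divisor $E\supset g^{-1}(D)$, such that:

- $Y$ is smooth of pure dimension, and each component dominates $S^\circ$;
- $Y$ and all strata of $E$ are smooth over $S^\circ\setminus D$.

After shrinking, $D$ is smooth and the strata lying over $D$ are smooth over $D$. In suitable local coordinates, an equation of $D$ then pulls back to a monomial in the equations of $E$. The other coordinates of $S$ pull back to coordinates transverse to these equations. Hence
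$$0\to g^*\Omega\to\Omega^1_Y(\log E)\to\Omega^1_g\to0$$
is an exact sequence of vector bundles. Put $\Omega_g^p=\bigwedge^p\Omega_g^1$ and $\omega_g=\det\Omega_g^1=\mathcal O(K_Y+E-g^*H)$.

**Proposition 4.1.** *Let $g$ be a log family of relative dimension $N$, let $L$ be a line bundle on $S$, and put $M=\omega_g\otimes g^*L^{-1}$. If $M^k$ has a nonzero section $s$, then $L\cdot\alpha\le N\beta_\alpha$ for every movable $\alpha$.*

*Proof.* We may assume that $Y$ is connected, and we use induction on $N$.

Suppose that $s$ does not vanish identically on some horizontal component $E_1$ of $E$. Then $(E_1,(E-E_1)|_{E_1})$ is a log family of relative dimension $N-1$, and its relative log canonical bundle is $\omega_g|_{E_1}$. By induction, $L\cdot\alpha\le(N-1)\beta_\alpha\le N\beta_\alpha$.

So we may assume that $s$ vanishes on every horizontal component of $E$. This condition is vacuous when $N=0$.

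*Step 1: a cyclic cover.* Resolve an irreducible component of the cover obtained by taking a $k$-th root of $s$. We get a generically finite projective surjection $\pi:Z\to Y$ and a section $u$ of $\pi^*M$ with $u^k=\pi^*s$. Put $h=g\pi$.

Choose a reduced divisor $D'\supset D$ off which $h$ is smooth. After blowing up over $D'$ and shrinking, $h$ is a log family over $(S,D')$ with boundary $E_Z=h^{-1}(D')_{\rm red}$.

Pullback followed by multiplication by $u$ defines maps
$$\pi^*\big(\Omega_Y^p(\log E)\otimes M^{-1}\big)\to\Omega^p_Z(\log E_Z). \tag{9}$$
Indeed, a pulled-back logarithmic form has at most logarithmic poles, and they lie along $\pi^{-1}(E)$. A component of $\pi^{-1}(E)$ not contained in $E_Z$ maps into the horizontal part of $E$. So $u$ vanishes on it and cancels the pole.

*Step 2: the algebra.* Put
$$\mathcal B^q=R^qg_*(\Omega_g^{N-q}\otimes M^{-1}),\qquad\mathcal H^q=R^qh_*\Omega_h^{N-q}/\text{torsion}.$$
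Filter both sides of (9) by the number of factors coming from the base. The first two graded pieces give short exact sequences, with connecting maps
$$\tau:\mathcal B^q\to\mathcal B^{q+1}\otimes\Omega,\qquad\theta:\mathcal H^q\to\mathcal H^{q+1}\otimes\Omega_S^1(\log D').$$
Off $D'$, the pair $(\mathcal H=\bigoplus\mathcal H^q,\theta)$ is the system of Hodge bundles of the polarizable variation $\mathbb V=R^Nh_*\mathbb C$.

The maps (9) respect the filtrations. They therefore induce maps $\rho:\mathcal B^q\to\mathcal H^q$ with $\theta\rho=\rho\tau$. We have $L\subset\mathcal B^0=L\otimes g_*\mathcal O_Y$, and $\rho|_L$ is given by the nonzero relative top form $u$.

For local sections $\ell$ of $L$ and $\xi_i$ of $T$, consider
$$\ell\otimes\xi_1\otimes\dots\otimes\xi_q\longmapsto\rho(\tau_{\xi_1}\cdots\tau_{\xi_q}\ell).$$
This map is regular on all of $S^\circ$, including along $D'-D$. Off $D'$ it equals $\theta_{\xi_1}\cdots\theta_{\xi_q}\rho(\ell)$.

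The operators $\theta_\xi$ commute and $\mathcal H$ is torsion-free. So we obtain a map $L\otimes\operatorname{Sym}T\to\mathcal H$ whose kernel is $L$ tensored with a graded ideal. Its image is
$$\mathcal G=L\otimes\mathcal A\subset\mathcal H,$$
where $\mathcal A$ is as in Lemma 3.1.

*Step 3: $-c_1(\mathcal G)$ is pseudo-effective.* Let $e$ be a local generator of the line bundle $\det\mathcal G$ on $S$. On $S^\circ$, regard $e$ as a section of $\bigwedge^{\operatorname{rk}\mathcal G}\mathcal H$.

Off $D'$, each $\theta_\xi$ preserves $\mathcal G$ and is nilpotent, so $\theta e=0$. By (T4), $\varphi=\log\|e\|$ is psh there. By (T5), $\varphi\le O(\log|\log|t||)$ on discs transverse to $D'$. By (E), $\varphi$ extends across $D'$, and it then extends across $S\setminus S^\circ$.

These functions are the weights of a semipositively curved singular metric on $(\det\mathcal G)^{-1}$. Hence $c_1(\mathcal G)\cdot\alpha\le0$. Lemma 3.1 now gives
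$$0\ge c_1(\mathcal G)\cdot\alpha\ge\operatorname{rk}\mathcal A\,(L\cdot\alpha-N\beta_\alpha). \tag{10}$$
This proves the proposition. ∎

## 5. Proof of Theorem A

### Inequality (1)

Let $\nu:Y\to X$ be the normalization followed by a log resolution. Choose the resolution so that it also resolves the preimage of $D$ and is an isomorphism over the locus where $f$ is an snc family. Write $K_Y+\Delta_Y=\nu^*(K_X+\Delta)$ and $g=f\nu$.

Let $E$ be the union of $g^{-1}(D)$ and the horizontal components of $\Delta_Y$. Over a big open set, $(Y,E)$ is a log family. The definition of $B$ gives
$$\Delta_Y+g^*(D-B)\le E. \tag{11}$$

A local section of $\mathcal E_k$ pulls back to a rational relative $k$-canonical form whose divisor is at least $-k\Delta_Y$. By (11), its divisor as a rational section of $\omega_g^k$ is at least $-kg^*B$. Only this property will be used.

For $j\ge1$, form the $j$-fold fibre product of $(Y,E)$ over $S^\circ\setminus D$. Resolving its closure in the fibre product over $S^\circ$ gives a log family $g_j:Y_j\to S^\circ$ with projections $p_i:Y_j\to Y$ and boundary $\bigcup p_i^{-1}(E)$.

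Pullback of logarithmic forms gives a map $\bigotimes p_i^*\omega_g\to\omega_{g_j}$, which is an isomorphism off $D$. If $jB$ is integral, multiplication of sections therefore gives
$$\mathcal E_k^{\otimes j}\to g_{j*}\omega_{g_j}^k\otimes\mathcal O(jkB). \tag{12}$$
This map is generically injective by the Künneth formula.

Choose $m\ge2$ with $mB$ integral, and put
$$j=mklr,\qquad N=jn,\qquad L=(\det W)^m\otimes\mathcal O(-jB). \tag{13}$$
On a big open set, antisymmetrization gives
$$(\det W)^{mk}\hookrightarrow W^{\otimes mkl}\hookrightarrow\mathcal E_k^{\otimes j}.$$
Composing with (12), we get a nonzero map $L^k\to g_{j*}\omega^k_{g_j}$. Proposition 4.1 yields
$$m\,c_1(W)\cdot\alpha-jB\cdot\alpha\le jn\beta_\alpha.$$
Dividing by $m$ proves (1).

**Remark 5.1.** The argument allows $\Delta_Y$ to have negative coefficients over $D$. So (1) also holds for such sub-pairs, with $B$ defined by the same thresholds.

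### Part (a)

Let $\eta:S'\to S$ be a log resolution of $(S,D)$. Let $D'$ be the strict transform of $D$ plus the reduced exceptional divisor. Since $(S,D)$ is log canonical, $K_{S'}+D'\ge\eta^*H$, so $K_{S'}+D'$ is pseudo-effective.

Given $\mathcal F\subset\Omega$, let $\mathcal F'\subset\Omega^1_{S'}(\log D')$ be the saturated subsheaf with the same generic fibre. By (T2), $K_{S'}+D'-c_1(\mathcal F')$ is pseudo-effective. Pushing forward shows that $H-c_1(\mathcal F)$ is pseudo-effective.

Since $\operatorname{rk}\mathcal F+1\ge2$ for $\mathcal F\ne0$, we get $\beta_\alpha\le\frac12H\cdot\alpha$. So (1) implies (2). Optimality is shown in Example 8.1.

### Part (b)

It suffices to show that $\Omega$ is $\alpha_0$-semistable of degree $\operatorname{vol}(H)$, since then $\beta_{\alpha_0}=\operatorname{vol}(H)/(d+1)$. For nef $H$ this is (T3). In general we approximate.

For small rational $\varepsilon>0$, the pair $(S,(1-\varepsilon)D)$ is klt and of log general type. By [BCHM] it has a minimal model $(V,(1-\varepsilon)D_V)$. Choose a common resolution $\eta:S'\to S$ and $\zeta:S'\to V$, define $D'$ as above, and put
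$$P=\zeta^*(K_V+(1-\varepsilon)D_V),\qquad\alpha_\varepsilon=\eta_*P^{d-1}.$$

Every $\eta$-exceptional divisor is $\zeta$-exceptional, and $\zeta$-exceptional divisors have degree zero against $P^{d-1}$. The divisor $P$ is the positive part of $\eta^*(H-\varepsilon D)$. Hence $P^d=\operatorname{vol}(H-\varepsilon D)$ and $\alpha_\varepsilon=\langle(H-\varepsilon D)^{d-1}\rangle$. Positive products are continuous on the big cone [BFJ], so as $\varepsilon\to0$,
$$P^d\to\operatorname{vol}(H),\qquad\alpha_\varepsilon\to\alpha_0.$$
Since $(H-\varepsilon D)\cdot\alpha_\varepsilon=P^d$, we also get $H\cdot\alpha_0=\operatorname{vol}(H)$.

On an adapted cover $\gamma$ of $V$, the orbifold cotangent sheaf is a subsheaf of the reflexive pullback of $\Omega_V^{[1]}(\log D_V)$. The quotient is torsion, with first Chern class $\varepsilon\gamma^*D_V$.

Given $\mathcal F'\subset\Omega^1_{S'}(\log D')$, transfer it to a big open subset of $V$, pull it back by $\gamma$, and intersect it with the orbifold cotangent sheaf. Applying (T3) to this intersection gives
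$$c_1(\mathcal F')\cdot P^{d-1}\le\frac{\operatorname{rk}\mathcal F'}dP^d+\varepsilon D\cdot\alpha_\varepsilon. \tag{14}$$

Now fix $\mathcal F\subset\Omega$ and take $\mathcal F'$ as in part (a). Then $c_1(\mathcal F)\cdot\alpha_\varepsilon\le c_1(\mathcal F')\cdot P^{d-1}$. Letting $\varepsilon\to0$ in (14) proves semistability. ∎

## 6. Proof of Theorem B

Take $L$ and $N\ge1$ as in (13). Write $g:Y\to S^\circ$ for a component of $Y_j$ on which the section constructed in Section 5 is nonzero, and put $M=\omega_g\otimes g^*L^{-1}$. Equality in (3) means that
$$L\cdot H^{d-1}=N\beta,\qquad\beta=H^d/(d+1)>0 .$$

*Step 1: every section gives a subvariation.* Let $s$ be any nonzero section of a positive power of $M$. It vanishes on the horizontal boundary, since otherwise $L\cdot H^{d-1}\le(N-1)\beta$. So the construction of Proposition 4.1 applies, and both inequalities in (10) are equalities. By Lemma 3.1,
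$$\mathcal G=L\otimes\bigoplus_{p=0}^N\operatorname{Sym}^pT=L\otimes\operatorname{Sym}^N(\mathcal O\oplus T),\qquad c_1(\mathcal G)\cdot H^{d-1}=0. \tag{15}$$
Here $\theta_\xi$ acts as multiplication by $\xi$. We use (15) to regard $\mathcal G$ as a vector bundle on $S$.

The positive current $i\partial\bar\partial\varphi$ has zero mass against $H^{d-1}$, so it vanishes. Thus the weights $\varphi$ are pluriharmonic everywhere, and in particular locally bounded. Also $c_1(\mathcal G)=0$ in real cohomology.

By (5), on $S^\circ\setminus D'$ the subbundle $\mathcal G\subset\mathcal H$ is preserved by $\nabla^c$ and $\theta^*$, as well as by $\theta$. The flat connection is $\nabla^c+\theta+\theta^*$. Hence $\mathcal G$ is the system of Hodge bundles of a complex subvariation $\mathbb W\subset\mathbb V$, which is an orthogonal direct summand.

*Step 2: the base is a ball quotient.* For $d=1$ this is uniformization, so let $d\ge2$.

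Let $\overline{\mathcal W}$ be the Deligne extension of $\mathbb W$ to $S^\circ$ with residue eigenvalues in $[0,1)$. By (T5), $\mathcal G\subset\operatorname{gr}_F\overline{\mathcal W}$. At a general point of a component $\{t=0\}$ of $D'$, we have $\|e\|\asymp|t|^{a+b}$. Here $a\ge0$ is the sum of the residue eigenvalues, and $b\ge0$ is the vanishing order of $\det\mathcal G\to\det\overline{\mathcal W}$.

Since $\varphi$ is locally bounded, $a=b=0$. So the residues are nilpotent, and $\mathcal G=\operatorname{gr}_F\overline{\mathcal W}$ in codimension one.

Along a component of $D'-D$, the Higgs field of $\mathcal G$ has no pole. The residue $R$ therefore satisfies $R(F^p)\subset F^p$ for all $p$. On the other hand, $R$ is the restriction to a direct summand of a morphism of type $(-1,-1)$ of the limit mixed Hodge structure [Sc]. Strictness gives
$$R(F^p)\subset\operatorname{im}R\cap F^p=R(F^{p+1})$$
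for all $p$. Hence $R=0$.

Thus $\mathbb W$ extends to a local system on $S\setminus D$ with unipotent local monodromy. Its Deligne extension to $S$ has vanishing rational Chern classes [EV, Appendix B]. Extend the Hodge filtration to it by saturated subsheaves.

The associated graded sheaf has $\operatorname{ch}_2=0$. It embeds in its reflexive hull $\mathcal G$, with cokernel supported in codimension at least two. Therefore $\operatorname{ch}_2(\mathcal G)\cdot H^{d-2}\ge0$.

By (15) and the splitting principle, $c_1(\mathcal G)^2-2\operatorname{rk}(\mathcal G)\operatorname{ch}_2(\mathcal G)$ is a positive multiple of the same expression for $\mathcal O\oplus T$. Since $c_1(\mathcal G)=0$, we conclude that
$$\big(2(d+1)c_2(T)-d\,c_1(T)^2\big)\cdot H^{d-2}\le0 .$$
For $D$ snc and $H$ ample, the logarithmic Miyaoka–Yau theorem [Ko, TY] says that this number is nonnegative, and that it vanishes only if $S\setminus D$ is a ball quotient. This proves the first assertion.

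*Step 3: the metric on $L$ is independent of $s$, up to a constant.* Two sections give two Hodge metrics on the same Higgs bundle (15), over a common Zariski open set. In a local frame of $\mathcal G$, both metric matrices have at most logarithmic growth along the divisors removed. So do their inverses, because their determinants are locally bounded below by Step 1.

The identity map is a holomorphic section of the Hom of these two systems of Hodge bundles, and it is killed by the Higgs field. By (T4) and (E), $\log\|\mathrm{id}\|$ extends to a psh function on $S$. It is therefore constant, and (5) then shows that $\mathrm{id}$ is parallel for the Chern connection. So the two metrics on the graded summand $L$ differ by a constant factor.

For a section $s$ of $M^k$, the squared norm on $L$ at a general point $y\in S$ is a constant multiple of $\int_{Y_y}|s|^{2/k}$. Hence, for any two nonzero sections $s,s'$ of $M^k$,
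$$\int_{Y_y}|s'|^{2/k}\Big/\int_{Y_y}|s|^{2/k}\quad\text{is constant on a Zariski open subset of }S. \tag{16}$$

*Step 4: the rank is one.* We adapt the pencil method of [HLZ], including their use of the smallest flat subsystem containing a Hodge line. Suppose that the general fibre is irreducible and $l\ge2$.

Compose the embedding $(\det W)^{mk}\to W^{\otimes mkl}$ with the transposition of the factors $l$ and $l+1$. The result is generically independent of the original embedding, because it contains a basis tensor with a repeated entry in the first block. We obtain sections $s_0,s_1$ of $M^k$ whose ratio is nonconstant on the general fibre. After squaring them and replacing $k$ by $2k$, we may assume $k\ge2$. Put $\psi=s_1/s_0$.

Let $\nu_y$ be the probability measure on $\mathbb C$ obtained by normalizing the measure $|s_0|^{2/k}$ on $Y_y$ and pushing it forward by $\psi$. Apply (16) to $s_0$ and $s_1-\lambda s_0$ for all $\lambda\in\mathbb Q(i)$. By continuity in $\lambda$, the function
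$$\lambda\longmapsto\int|z-\lambda|^{2/k}\,d\nu_y(z)$$
is the same for all very general $y$. Since $2/k$ is not an even integer, this function determines the measure, by Rudin's equimeasurability theorem [Ru]. So $\nu_y$ is independent of very general $y$.

Take the cover $Z$ and the relative form $u$ attached to $s_0$, and blow up so that $\psi$ becomes a morphism. Over the open subset of $S^\circ\times\mathbb C$ where $(h,\psi)$ is smooth, write $u=d\psi\wedge u'$. Then $u'$ is a holomorphic top form on the $(N-1)$-dimensional fibres $Z_{y,\lambda}$.

By Fubini's theorem, the density of $\nu_y$ is a constant multiple of the continuous function $\|u'_{y,\lambda}\|^2/\|u_y\|^2$. Fix a general $\lambda$. This ratio is then a positive constant on a Zariski open set $U\subset S$, which we take to be disjoint from $D'$.

Let $\mathbb V'$ be the variation on $U$ with fibres $H^{N-1}(Z_{y,\lambda},\mathbb C)$. Grade $\mathbb V$ and $\mathbb V'$ by antiholomorphic degree. Then $u$ and $u'$ have degree $0$, and $\mathbb V'$ has no part of degree $N$. Scale the flat Hermitian polarizations so that $Q(u,u)=Q'(u',u')$.

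Let $\mathbb J\subset\mathbb V\oplus\mathbb V'$ be the smallest local subsystem whose bundle contains the line spanned by $\sigma=(u,u')$. It has two properties.

- *$\mathbb J$ is isotropic for $Q\oplus(-Q')$.* In a local flat trivialization, $\mathbb J$ is spanned by the values $\sigma(y)$, by analytic continuation. The pairing of $\sigma(y)$ with $\sigma(y')$ is holomorphic in $y$, antiholomorphic in $y'$, and zero for $y=y'$. So it vanishes identically.
- *$\mathbb J$ is a subvariation.* By [De, Proposition 1.13], $\mathbb V\oplus\mathbb V'=\bigoplus\mathbb S_i\otimes C_i$ as complex variations. Here the $\mathbb S_i$ have pairwise nonisomorphic irreducible local systems, and the $C_i$ are graded vector spaces. Then $\mathbb J=\bigoplus\mathbb S_i\otimes C_i'$, where $C_i'$ is spanned by the contractions of the $\sigma(y)$ with vectors of $\mathbb S_{i,y}^\vee$. Each $\sigma(y)$ is homogeneous, so each $C_i'$ is graded.

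It follows that $\mathbb J$ contains $\theta_\xi^N\sigma=(\theta_\xi^Nu,0)$. By (15), this vector is nonzero for $\xi\ne0$. It has pure Hodge type, so $Q$ does not vanish on it. This contradicts isotropy, and hence $l=1$. ∎

## 7. Proof of Theorem C

We need an estimate of Le Potier–Simpson type (compare [HL, §3.3]) that is linear in the rank.

**Lemma 7.1.** *Let $A$ be very ample on a smooth projective $d$-fold. Let $\mathcal F$ be torsion-free, with $\mu_{\max}(\mathcal F)\le jA^d$ with respect to $A^{d-1}$ for some integer $j\ge0$. Then*
$$h^0(\mathcal F)\le\operatorname{rk}\mathcal F\cdot A^d\binom{j+d}d .$$

*Proof.* Choose a finite map $\phi$ to $\mathbb P^d$ with $\phi^*\mathcal O(1)=A$. Finite pullback preserves semistability [HL, Lemma 3.2.2] and multiplies slopes by $A^d$. By adjunction, $\mu_{\max}(\phi_*\mathcal F)\le j$. So it suffices to treat $(\mathbb P^d,\mathcal O(1))$.

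On the locus where $\mathcal F$ is locally free, filter $H^0(\mathcal F)\otimes\mathcal O$ by the kernels of the maps to the jet bundles of $\mathcal F$. The filtration is finite, and its $p$-th graded piece embeds in $\operatorname{Sym}^p\Omega^1_{\mathbb P^d}\otimes\mathcal F$. The ranks $r_p$ of the graded pieces satisfy
$$\sum r_p=h^0(\mathcal F),\qquad r_p\le\operatorname{rk}\mathcal F\binom{p+d-1}{d-1}.$$

The bundle $\Omega^1_{\mathbb P^d}$ is semistable of slope $-(d+1)/d$. By (T1), the $p$-th piece has degree at most $r_p(j-p(d+1)/d)$. The degrees add up to zero, so $\sum pr_p\le\frac{dj}{d+1}h^0(\mathcal F)$. Consequently
$$\frac{j+d+1}{d+1}h^0(\mathcal F)\le\sum_p(j+1-p)r_p\le\operatorname{rk}\mathcal F\sum_{p=0}^j(j+1-p)\binom{p+d-1}{d-1}=\operatorname{rk}\mathcal F\binom{j+d+1}{d+1}.$$
Dividing by $(j+d+1)/(d+1)$ proves the lemma. ∎

*Proof of Theorem C.* Fix $\varepsilon$, and take $\eta:S'\to S$, $D'$ and $P$ as in the proof of Theorem A(b).

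Choose a log resolution $Y$ of $X$ that maps to $S'$ and is unchanged over the open set where $f$ is an snc family and $\eta$ is an isomorphism. Give $Y$ the crepant boundary $\Delta_Y$. Let $\mathcal E_k'$ and $B'$ be the resulting direct image and threshold divisor on $S'$. Then $\eta_*B'=B$ and $\operatorname{rk}\mathcal E_k'=\operatorname{rk}\mathcal E_k$. The sections to be counted are those of
$$\mathcal F_k=\mathcal E_k'\otimes\mathcal O\big(k(K_{S'/S}+\eta^*\Lambda)\big).$$

Let $A$ be very ample on $S'$. By (1) and Remark 5.1, $\mu_{\max}(\mathcal F_k)\le k\,c(A)$, where
$$c(A)=n\beta_{A^{d-1}}(S',D')+(B'+K_{S'/S}+\eta^*\Lambda)\cdot A^{d-1}.$$
Lemma 7.1 gives
$$\limsup_{k\to\infty}\frac{d!\,h^0(\mathcal F_k)}{k^d\operatorname{rk}\mathcal E_k}\le\frac{c(A)_+^d}{(A^d)^{d-1}},$$
where we omit the $k$ with $\mathcal E_k=0$. The right side is unchanged when $A$ is scaled, so the bound holds for every ample $\mathbb Q$-divisor $A$.

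Take $A=P+\delta A_0$, with $A_0$ ample and $\delta>0$ rational. The function $\alpha\mapsto\beta_\alpha$ is finite and sublinear on the movable cone, and products of $d-1$ nef classes are movable. With (14), this gives
$$\beta_{A^{d-1}}(S',D')\le\beta_{P^{d-1}}(S',D')+O(\delta)\le\frac{P^d}{d+1}+\varepsilon D\cdot\alpha_\varepsilon+O(\delta).$$
Moreover,
$$(B'+K_{S'/S}+\eta^*\Lambda)\cdot P^{d-1}=(B+\Lambda)\cdot\alpha_\varepsilon.$$

Letting $\delta\to0$ and then $\varepsilon\to0$ proves the first assertion. For (4), take $\Lambda=K_S$ and use $(B+K_S)\cdot\alpha_0\le H\cdot\alpha_0=v$. ∎

## 8. Examples

**8.1. The constant $n/2$ is optimal.** The Hesse pencil $f_0:X_0\to\mathbb P^1$ is semistable. It is singular over a set $D_0$ of four points, and $\omega_{X_0/\mathbb P^1}=f_0^*\mathcal O(1)$. Its $n$-fold fibre product is toroidal with reduced fibres, so $B=0$ and $\mathcal E_k=\mathcal O(kn)$.

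Multiply the total space and the base by an abelian variety of dimension $d-1$. Then $c_1(\mathcal E_k^{\otimes r})=\frac{krn}2H$, so (2) is an equality for every $\alpha$.

If we multiply by $(\mathbb P^1,D_0)^{d-1}$ instead, then $H$ is ample and $c_1(\mathcal E_k)\cdot H^{d-1}=\frac{kn}{2d}H^d$. So no constant smaller than $1/(2d)$ can replace $1/(d+1)$ in (3).

**8.2. The constant $1/(2d)$ fails.** Let $f:\overline M_{0,6}\to S=\overline M_{0,5}$ be the universal curve. Let $\Delta$ be the sum of the five sections, $D$ the boundary, and $K=K_{X/S}$. Then $H=-K_S$ is ample and $B=0$. The standard tautological relations give
$$f_*(K^2)=-D=-2H,\qquad f_*(K\Delta)=-f_*(\Delta^2)=\textstyle\sum\psi_i=3H .$$
The divisor $11K+6\Delta$ is nef on the fibres and has degree $8$ on them. So $W=f_*\mathcal O(11K+6\Delta)\subset\mathcal E_{11}$ has rank $9$. By Grothendieck–Riemann–Roch,
$$c_1(W)=\tfrac12f_*\big((11K+6\Delta)(10K+6\Delta)\big)=25H.$$
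Here $kln/(2d)=99/4<25$, while the bound in (3) is $33$.

**8.3. The coefficient of $B$ is optimal.** Let $X=F\times\mathbb P^1$ with $F$ a curve of genus at least two, and let $D=\{0,\infty\}$ and $\Delta=f^*D$. Then $H=0$ and $B=R_f=D$. The sheaf $W=\mathcal E_k^{\otimes r}=\mathcal O(2kr)^{\oplus l}$ has degree $2klr$, so (2) is an equality. The bound (S1) as printed tends to $2kr$ as $m\to\infty$. So its ramification term needs the factor $l$.

**8.4. A condition on $D$ is needed in (a).** Let $D\subset\mathbb P^2$ be three concurrent lines, so that $H=0$. Blow up their common point. Pull back the four-pointed universal curve $\overline M_{0,5}\to\overline M_{0,4}=\mathbb P^1$ along the resulting ruling, with the three lines lying over the boundary points.

Regard this as a family over $\mathbb P^2$. Then $B=0$. The sheaf $\mathcal E_2^{\vee\vee}$ contains $\mathcal O(1)$, coming from quadratic differentials with simple poles. So (2), and (S1) for large $m$, fail for this pair, which is not log canonical. Inequality (1) still applies.

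## References

- [BCHM] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).
- [BDPP] S. Boucksom, J.-P. Demailly, M. Păun, T. Peternell, *The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension*, J. Algebraic Geom. 22 (2013).
- [BFJ] S. Boucksom, C. Favre, M. Jonsson, *Differentiability of volumes of divisors and a problem of Teissier*, J. Algebraic Geom. 18 (2009).
- [Br] Y. Brunebarbe, *Increasing hyperbolicity of varieties supporting a variation of Hodge structures with level structures*, arXiv:2007.12965.
- [CGT] M. Costantini, D. Greb, C. Tamborini, *Arakelov inequalities and characterization of totally geodesic ball quotients in $\mathcal A_g$*, arXiv:2609.37023.
- [CP] F. Campana, M. Păun, *Foliations with positive slopes and birational stability of orbifold cotangent bundles*, Publ. Math. IHÉS 129 (2019).
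- [De] P. Deligne, *Un théorème de finitude pour la monodromie*, in Discrete Groups in Geometry and Analysis, Birkhäuser, 1987.
- [EV] H. Esnault, E. Viehweg, *Logarithmic de Rham complexes and vanishing theorems*, Invent. Math. 86 (1986).
- [GKP] D. Greb, S. Kebekus, T. Peternell, *Movable curves and semistable sheaves*, IMRN (2016).
- [GT] H. Guenancia, B. Taji, *Orbifold stability and Miyaoka–Yau inequality for minimal pairs*, Geom. Topol. 26 (2022); arXiv:1611.05981.
- [HL] D. Huybrechts, M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge, 2010.
- [HLZ] T. Hu, X. Lü, K. Zuo, *Maximal destabilization of direct image sheaves, Arakelov equality and Kobayashi geodesics*, arXiv:2611.39609.
- [Ko] R. Kobayashi, *Kähler–Einstein metric on an open algebraic manifold*, Osaka J. Math. 21 (1984).
- [KT] S. Kovács, B. Taji, *Arakelov inequalities in higher dimensions*, arXiv:2205.00761.
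- [LTZ] J. Lu, S.-L. Tan, K. Zuo, *Canonical class inequality for fibred spaces*, arXiv:1009.5246.
- [MVZ] M. Möller, E. Viehweg, K. Zuo, *Special families of curves, of abelian varieties, and of certain minimal manifolds over curves*, in Global Aspects of Complex Geometry, Springer, 2006.
- [Ru] W. Rudin, *$L^p$-isometries and equimeasurability*, Indiana Univ. Math. J. 25 (1976).
- [Sc] W. Schmid, *Variation of Hodge structure: the singularities of the period mapping*, Invent. Math. 22 (1973).
- [Sh1] J. Shentu, *Arakelov inequality for families of pairs*, arXiv:2605.24323.
- [Sh2] J. Shentu, *Geometric Shafarevich boundedness conjecture for families of polarized varieties*, arXiv:2605.09847.
- [St] J. Steenbrink, *Limits of Hodge structures*, Invent. Math. 31 (1976); *Mixed Hodge structure on the vanishing cohomology*, in Real and Complex Singularities (Oslo, 1976).
- [TY] G. Tian, S.-T. Yau, *Existence of Kähler–Einstein metrics on complete Kähler manifolds and their applications to algebraic geometry*, in Mathematical Aspects of String Theory, World Scientific, 1987.
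- [VZ02] E. Viehweg, K. Zuo, *Base spaces of non-isotrivial families of smooth minimal models*, in Complex Geometry, Springer, 2002.
- [VZ06] E. Viehweg, K. Zuo, *Numerical bounds for semi-stable families of curves or of certain higher-dimensional manifolds*, J. Algebraic Geom. 15 (2006).
- [Zh] A. Zhai, *An asymptotic result concerning a question of Wilf*, preprint, 2011.
- [Zu] K. Zuo, *On the negativity of kernels of Kodaira–Spencer maps on Hodge bundles and applications*, Asian J. Math. 4 (2000).
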